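\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calG}{\mathcal{G}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}

\title[Permutation stability by discarding orbits]{Permutation stability of virtually free groups by discarding orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lazarovich and Levit that finitely generated virtually free groups are stable in permutations, with linear rate. An almost action is corrected by discarding a few orbits of finite subgroups, which are selected by an elementary lemma on zero sums.
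\end{abstract}

\maketitle

\section{Introduction}

Stability in permutations, or P-stability, asks that permutations satisfying the relations of a group at most points can be made to satisfy them everywhere by changing few values (precise definitions are in \S\ref{sec:almost}). The purpose of this note is a simpler proof of the following result.

\begin{theoremA}[Lazarovich--Levit \cite{LL}]\label{thm:main}
If $G$ is finitely generated and has a free subgroup of finite index, then $G$ is P-stable with linear rate.
\end{theoremA}

This covers $\mathrm{SL}_2(\bbZ)$ and the products $F_d\times(\bbZ/n\bbZ)$. Stability is meant in the strict sense, with no points added or removed. The only result we use without proof is the description of virtually free groups by graphs of finite groups, which is also the starting point of \cite{LL}.

The case of finite groups is due to Glebsky and Rivera \cite{GR}. Gerasimova and Shchepin adapted the method of \cite{LL} to normalized Schatten norms \cite{GS1}. They also showed that amalgams and HNN extensions over finite normal subgroups preserve P-stability \cite{GS2}, and Arzhantseva and P\u{a}unescu found other P-stable amalgams over finite groups \cite{AP2}. As far as we know, the argument of \cite{LL} has remained the simplest proof of Theorem \ref{thm:main} in general.

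\subsection*{Discarding orbits}

Lazarovich and Levit record the orbits of the vertex groups in an integer vector, which almost solves a linear system. They find a nearby exact solution by an induction on the faces of a real cone, a rounding to the lattice and a rescaling \cite[Lemmas 5.1--5.3]{LL}. This solution may call for orbits that were not there before. They realize it by rebuilding the vertex actions one after another along a spanning tree, each with prescribed orbit counts and a prescribed restriction to an edge group \cite[Proposition 6.1 and Lemma 6.2]{LL}.

Two changes make all of this unnecessary. The main one is that \emph{the linear system can be solved just by discarding orbits}. This follows from Lemma \ref{lem:zero}, whose proof takes a few lines and uses no convex geometry. Each vertex group then keeps its old action on the surviving orbits and fixes all other points. The second change is to treat all edges alike, allowing the letters of the spanning tree to act non-trivially. A conjugation at the very end makes them trivial again.

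The idea of counting orbit types, the padding by fixed points and the correction of the edge letters come from \cite{LL}. Versions of that correction also appear in \cite{AP2,GS2}, and vertex actions are conjugated by elements close to the identity in \cite{GS1,GS2}. Our final conjugation is the usual passage between the two definitions of the fundamental group of a graph of groups \cite[I.\S5.1]{Serre}. Lemma \ref{lem:zero} rests on Dickson's finiteness argument \cite{Dickson} and is of a kind familiar in integer programming, compare \cite{CGST,EW}. Our contribution is its use here, rather than the lemma itself.

\section{Almost actions}\label{sec:almost}

For permutations $\sigma,\tau$ of a finite set $X$, let $d(\sigma,\tau)$ be the number of points where they differ. This metric is bi-invariant, so
\begin{equation}\label{eq:metric}
d(\sigma\sigma',\tau\tau')\le d(\sigma,\tau)+d(\sigma',\tau')
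\quad\text{and}\quad
d(\sigma^{-1},\tau^{-1})=d(\sigma,\tau).
\end{equation}

Let $G=\langle S\mid R\rangle$ be a finite presentation and let $\rho:F(S)\to\Sym(X)$ be a homomorphism from the free group on $S$. A point of $X$ is \emph{good} if it is fixed by $\rho(r)$ for all $r\in R$, and \emph{bad} otherwise. Write $b(\rho)$ for the number of bad points. Thus $\rho$ is an action of $G$ exactly when $b(\rho)=0$. A relation $u=w$ stands for the relator $w^{-1}u$, so that $\rho(u)x=\rho(w)x$ at every good point $x$.

\begin{definition}
The group $G$ is \emph{P-stable} if each $\varepsilon>0$ admits a $\delta>0$ with the following property. For all $X$ and $\rho$ with $b(\rho)<\delta|X|$, some action $\rho'$ of $G$ on $X$ satisfies $d(\rho(s),\rho'(s))<\varepsilon|X|$ for all $s\in S$.

It is \emph{P-stable with linear rate} if there is a constant $C$ such that for all $X$ and $\rho$, some action $\rho'$ of $G$ on $X$ satisfies
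\[
d(\rho(s),\rho'(s))\le C\,b(\rho)\qquad\forall s\in S.
\]
\end{definition}

The second property implies the first. The defect used in \cite{LL} is $\frac{1}{|X|}\sum_{r\in R}d(\rho(r),\id)$. It lies between $b(\rho)/|X|$ and $|R|\,b(\rho)/|X|$, and so leads to the same notions.

We write $O(b)$ for a quantity bounded by $b$ times a constant that is independent of $X$ and $\rho$. It is well known that the choice of presentation is immaterial \cite{AP1}. We recall why in the form we need.

\begin{lemma}\label{lem:presentation}
If one finite presentation of $G$ has linear rate, then all of them do.
\end{lemma}

\begin{proof}
Suppose that $\langle S\mid R\rangle$ has linear rate and that $\langle S'\mid R'\rangle$ is another finite presentation. Lift the identity of $G$ to homomorphisms $\phi:F(S)\to F(S')$ and $\psi:F(S')\to F(S)$. Let $\rho:F(S')\to\Sym(X)$ have $b$ bad points. A fixed word that is trivial in $G$ is a product of conjugates of relators and their inverses, so it moves $O(b)$ points. Applying this to the words $\phi(r)$, $r\in R$, gives $b(\rho\phi)=O(b)$. Hence some action $\rho'$ of $G$ is $O(b)$-close to $\rho\phi$ on $S$. Applying it to the words $s^{-1}\phi\psi(s)$, $s\in S'$, and using \eqref{eq:metric}, we see that the action $\rho'\psi$ is $O(b)$-close to $\rho$ on $S'$.
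\end{proof}

\section{Graphs of finite groups}\label{sec:graphs}

\subsection*{The presentation}

Let $(V,E)$ be a finite connected graph, possibly with loops and multiple edges, in which each edge $e$ is directed from a vertex $o(e)$ to a vertex $t(e)$. A \emph{graph of finite groups} $\calG$ over it consists of finite groups $G_v$ for $v\in V$, regarded as disjoint sets, and finite groups $G_e$ for $e\in E$ with embeddings
\[
\alpha_e:G_e\to G_{o(e)},\qquad \omega_e:G_e\to G_{t(e)}.
\]
Choose a spanning tree, with edge set $T\subset E$. The \emph{fundamental group} $\pi_1(\calG,T)$ has a generator $s_g$ for each element $g$ of each vertex group, a generator $s_e$ for each edge $e$, and the relations
\begin{align}
s_gs_h&=s_{gh} && (v\in V,\ g,h\in G_v),\tag{V}\label{eq:V}\\
s_e\,s_{\alpha_e(h)}&=s_{\omega_e(h)}\,s_e && (e\in E,\ h\in G_e),\tag{E}\label{eq:E}\\
s_e&=1 && (e\in T).\tag{T}\label{eq:T}
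\end{align}

The following structure theorem is a consequence of Stallings' theory of ends \cite{Stallings}.

\begin{theorem}[Karrass--Pietrowski--Solitar \cite{KPS}]\label{thm:KPS}
Any finitely generated virtually free group is isomorphic to $\pi_1(\calG,T)$ for some $\calG$ and $T$ as above.
\end{theorem}

\subsection*{Notation and plan of the proof}

From now on we fix this presentation, a finite set $X$ and a homomorphism $\rho:F(S)\to\Sym(X)$ with $b$ bad points. We abbreviate $\rho_g=\rho(s_g)$ and $\rho_e=\rho(s_e)$.

In \S\ref{sec:orbits} we find large subsets of $X$ on which the vertex groups really act. In \S\ref{sec:zero} we discard $O(b)$ orbits from them, so that the two actions of every edge group become isomorphic. In \S\ref{sec:proof} we write down the corrected action.

\section{Counting orbits}\label{sec:orbits}

A finite group $H$ has finitely many isomorphism types of transitive actions. For a finite $H$-set $Z$, let $[Z]$ be the integer vector listing the number of orbits of each type. It determines $Z$ up to isomorphism and is additive under disjoint unions.

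\begin{observation}\label{obs:extend}
Let $Z$ and $Z'$ be isomorphic finite $H$-sets and let $D\subset Z$ be invariant. Then any equivariant injection $f:D\to Z'$ extends to an isomorphism $Z\to Z'$. Indeed, $[Z\setminus D]=[Z]-[D]=[Z'\setminus f(D)]$.
\end{observation}

A \emph{system} is a family $Y=(Y_v)_{v\in V}$ in which $Y_v\subset X$ consists of good points and is invariant under $\rho_g$ for all $g\in G_v$. Its \emph{loss} is
\[
\ell(Y)=\max_{v\in V}|X\setminus Y_v|.
\]
By \eqref{eq:V}, the permutations $\rho_g$ make $Y_v$ a $G_v$-set. Each edge $e$ therefore gives two $G_e$-sets: let $Y_e^-$ be $Y_{o(e)}$ with $G_e$ acting through $\alpha_e$, and let $Y_e^+$ be $Y_{t(e)}$ with $G_e$ acting through $\omega_e$. The system is \emph{balanced} if $Y_e^-\cong Y_e^+$ for all $e\in E$.

The first lemma is essentially the argument of \cite{GR} for finite groups.

\begin{lemma}\label{lem:system}
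There is a system $Z$ with $\ell(Z)=O(b)$.
\end{lemma}

\begin{proof}
Let $Z_v$ be the set of good points $x$ such that $\rho_gx$ is good for all $g\in G_v$. It misses at most $(|G_v|+1)b$ points. If $x\in Z_v$ and $h\in G_v$, then $\rho_hx$ is good, and so is $\rho_g\rho_hx=\rho_{gh}x$ for all $g\in G_v$. Thus $\rho_hx\in Z_v$.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $Y$ be a system and let $e\in E$. Then $\rho_e$ restricts to an equivariant injection $D\to Y_e^+$ on some invariant subset $D\subset Y_e^-$ with $|X\setminus D|\le2\ell(Y)$. In particular,
\[
\bigl\|[Y_e^+]-[Y_e^-]\bigr\|_1\le4\ell(Y).
\]
\end{lemma}

\begin{proof}
Take $D=Y_{o(e)}\cap\rho_e^{-1}(Y_{t(e)})$, which misses at most $2\ell(Y)$ points of $X$. Every $x\in D$ is good, so \eqref{eq:E} gives
\[
\rho_e\,\rho_{\alpha_e(h)}x=\rho_{\omega_e(h)}\,\rho_ex\in Y_{t(e)}\qquad\forall h\in G_e.
\]
This proves both invariance and equivariance. In the difference $[Y_e^+]-[Y_e^-]$ the orbits in $\rho_e(D)$ cancel those in $D$, and at most $2\ell(Y)$ orbits remain on each side.
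\end{proof}

\section{Zero sums and balanced systems}\label{sec:zero}

The next lemma involves no groups. Lists are finite and unordered, and may contain repetitions.

\begin{lemma}\label{lem:zero}
For every finite set $A\subset\bbZ^m$ there is a constant $L$ such that any list of vectors from $A$, with sum $u$, can be made to have sum zero by deleting at most $L\|u\|_1$ terms.
\end{lemma}

\begin{proof}
Enlarge $A$ to contain the standard basis vectors and their negatives. A \emph{block} is a non-empty zero-sum list of vectors from $A$ with no non-empty proper zero-sum sublist. By repeated splitting, every zero-sum list can be partitioned into blocks.

The lengths of blocks are bounded by some $L$. Otherwise there is a sequence of blocks of strictly increasing length. Passing to a subsequence once for each $a\in A$, we may assume that the multiplicity of every $a$ is non-decreasing along it. Then the first block is a proper sublist of the second, a contradiction.

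Given a list with sum $u$, append $\|u\|_1$ signed basis vectors to make its sum zero, and partition the result into blocks. Delete the blocks that contain an appended term. There are at most $\|u\|_1$ of them, and what remains is a zero-sum sublist of the original list.
\end{proof}

\begin{proposition}\label{prop:balanced}
There is a balanced system $Y$ with $\ell(Y)=O(b)$.
\end{proposition}

\begin{proof}
To a vertex $v$ and a transitive $G_v$-set $\Omega$ attach the integer vector
\[
w(v,\Omega)=\bigl([\Omega_e^+]-[\Omega_e^-]\bigr)_{e\in E}.
\]
Here $\Omega_e^+$ is $\Omega$ with $G_e$ acting through $\omega_e$ if $t(e)=v$, and is empty otherwise. Likewise $\Omega_e^-$ is $\Omega$ with $G_e$ acting through $\alpha_e$ if $o(e)=v$, and is empty otherwise. These vectors form a finite set $A$ that depends only on $\calG$. By additivity, every system $Y$ satisfies
\begin{equation}\label{eq:sum}
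\sum_{v\in V}\ \sum_{\text{orbits }\Omega\subset Y_v}w(v,\Omega)=\bigl([Y_e^+]-[Y_e^-]\bigr)_{e\in E}.
\end{equation}

For the system $Z$ of Lemma \ref{lem:system}, this sum has norm $O(b)$ by Lemma \ref{lem:edge}. By Lemma \ref{lem:zero} it vanishes once $O(b)$ suitable terms are deleted. For each deleted term $w(v,\Omega)$, remove the orbit $\Omega$ from $Z_v$. The resulting system $Y$ is balanced by \eqref{eq:sum}. Its loss is $O(b)$, since an orbit of $G_v$ has at most $|G_v|$ points.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:KPS} and Lemma \ref{lem:presentation}, it suffices to change each $\rho_g$ and $\rho_e$ at $O(b)$ points so that \eqref{eq:V}, \eqref{eq:E} and \eqref{eq:T} hold on all of $X$. Let $Y$ be the balanced system of Proposition \ref{prop:balanced}.

\medskip\noindent\emph{Step 1. The vertex relations.}
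For $g\in G_v$, let $\sigma_g$ agree with $\rho_g$ on $Y_v$ and fix every other point. These permutations satisfy \eqref{eq:V}, and $d(\sigma_g,\rho_g)\le\ell(Y)=O(b)$.

\medskip\noindent\emph{Step 2. The edge relations.}
Let $e\in E$. The two actions $h\mapsto\sigma_{\alpha_e(h)}$ and $h\mapsto\sigma_{\omega_e(h)}$ of $G_e$ on $X$ arise from the isomorphic $G_e$-sets $Y_e^-$ and $Y_e^+$ by adding equally many fixed points. Hence they are isomorphic. By Observation \ref{obs:extend}, the equivariant injection $\rho_e|_D$ of Lemma \ref{lem:edge} extends to an isomorphism $\sigma_e\in\Sym(X)$ from the first action to the second. Thus \eqref{eq:E} holds, and $d(\sigma_e,\rho_e)\le2\ell(Y)=O(b)$.

\medskip\noindent\emph{Step 3. The tree relations.}
Fix a vertex $v_0$. As $T$ is a spanning tree, there are unique permutations $p_v\in\Sym(X)$ with
\[
p_{v_0}=\id\qquad\text{and}\qquad p_{o(e)}=p_{t(e)}\,\sigma_e\quad\forall e\in T.
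\]
For $v\in V$, $g\in G_v$ and $e\in E$ put
\[
\rho'_g=p_v\,\sigma_g\,p_v^{-1},\qquad\rho'_e=p_{t(e)}\,\sigma_e\,p_{o(e)}^{-1}.
\]
Now \eqref{eq:T} holds by the choice of the $p_v$. The relations \eqref{eq:V} survive conjugation, and \eqref{eq:E} persists because
\[
\rho'_e\,\rho'_{\alpha_e(h)}
=p_{t(e)}\,\sigma_e\sigma_{\alpha_e(h)}\,p_{o(e)}^{-1}
=p_{t(e)}\,\sigma_{\omega_e(h)}\sigma_e\,p_{o(e)}^{-1}
=\rho'_{\omega_e(h)}\,\rho'_e .
\]
So $\rho'$ is an action of $\pi_1(\calG,T)$ on $X$.

For $e\in T$ the permutation $\rho_e$ fixes every good point, whence $d(\sigma_e,\id)=O(b)$. Each $p_v$ is a product of fewer than $|V|$ factors $\sigma_e^{\pm1}$ with $e\in T$, so $d(p_v,\id)=O(b)$ by \eqref{eq:metric}. Therefore on every generator $\rho'$ is $O(b)$-close to $\sigma$, and hence to $\rho$.
\end{proof}

\begin{remark}
If $\rho$ satisfies \eqref{eq:V} everywhere to begin with, the statement just proved is the P-stability of the epimorphism $(\ast_{v\in V}G_v)\ast F(E)\to\pi_1(\calG,T)$, which is \cite[Theorem 1.2]{LL}. The linear rate is what the application to graph automorphisms in \cite[\S8]{LL} requires.
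\end{remark}

\end{document}
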